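# Nonlinear rate equation and Markovian fluctuations from the unitary dynamics of a closed spin ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 32 spins have suggested that the magnetization difference between the legs of an isolated Heisenberg ladder relaxes deterministically and without memory. We prove such behavior for the ladder supplemented by a field gradient and by static exchange bonds inside each leg. For almost all pure states with a given magnetization difference, also far from equilibrium, the weak-coupling dynamics follows an autonomous nonlinear rate equation with an explicit rate. The fluctuations converge, in all multi-time moments, to a classical Gaussian Markov process.

## I. Introduction

How irreversible rate equations follow from the Schrödinger equation is an old question. The traditional answer assumes that the system randomizes itself again and again [1]. Typicality [2,3] explains why most pure states behave alike, but it does not determine their common behavior. More recent derivations of autonomous golden-rule equations [4] and of Markovianity [5] assume fast equilibration or generic matrix elements.

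Rigorous results exist for small systems coupled to external reservoirs [6], for one particle in a random potential [7], for free fermions [8] and for random-matrix Hamiltonians [9]. For interacting lattice fermions in dimension at least four, the kinetic damping of equilibrium correlations has been established for short kinetic times [10].

Here we consider two isolated bodies that exchange a conserved quantity. Niemeyer, Michielsen, De Raedt and Gemmer [11] formulated what thermodynamics requires of the imbalance $m$. It should obey

$$\frac{dm}{d\tau}=f(m)=-R(m)\,m, \tag{1}$$

independently of almost all details of the initial state, and its fluctuations should be negligible on the macroscopic scale. They found numerical evidence for this in a spin ladder.

We prove these properties for a modified ladder and determine both $R$ and the fluctuations. The Hamiltonian is time independent, two-body and of finite range. Every spin belongs to one of the two bodies, and no mixing property is assumed. To our knowledge this is the first such derivation for a closed interacting spin system far from equilibrium.

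## II. Model and observables

The $N$ spins-1/2 occupy sites $y=(\alpha,i)$, with $\alpha=L,R$ and $i=1,\dots,N/2$. Let $h_{yy'}=S_x^yS_x^{y'}+S_y^yS_y^{y'}+\Delta S_z^yS_z^{y'}$, and let $\sigma_y^\pm$ be the raising and lowering operators. The Hamiltonian is

$$\begin{aligned}
H&=H_0+\kappa V+H_F+H_B,\\
H_0&=J\sum_{\alpha,i}h_{(\alpha,i)(\alpha,i+1)},& V&=\sum_i h_{(L,i)(R,i)},\\
H_F&=\frac W\ell\sum_{\alpha,i}i\,S_z^{\alpha,i},& H_B&=\lambda\sum_{\alpha,\,i<k}\eta^\alpha_{ik}\,(\sigma^+_{\alpha,i}\sigma^-_{\alpha,k}+\text{h.c.}).
\end{aligned}\tag{2}$$

The part $H_0+\kappa V$ is the ladder of Ref. [11], where $J=1$ and $\Delta=0.6$. We allow any $J\ne0$ and any $\Delta$.

The variables $\eta^\alpha_{ik}\in\{0,1\}$ are drawn once, independently, with mean $(d/\ell)\,\varphi((i-k)/\ell)$. Here $\varphi$ is a smooth even probability density supported in $[-1,1]$, with $\varphi(0)>0$. Thus each spin has about $d$ *long bonds*, of length at most $\ell$, within its own leg. We fix an arbitrary $\gamma>0$ and set

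$$d=W^4,\qquad \lambda^2=\frac{\gamma W}{2\pi\varphi(0)\,d}. \tag{3}$$

The observable is $\hat x=\sum_i(S_z^{L,i}-S_z^{R,i})$. Both added terms commute with $\hat x$, so only the original rungs transfer magnetization between the legs.

We write $A_i$ for the translate of a local operator $A$ from a reference rung $0$ to rung $i$, and define

$$x=\tfrac12(S_z^{L,0}-S_z^{R,0}),\qquad b=\sigma^+_{L,0}\sigma^-_{R,0},\qquad j=i[V,x]=\tfrac i2(b^\dagger-b).$$

Then $\hat x=2\sum_ix_i$. Let $\epsilon_y=+1$ on $L$ and $-1$ on $R$. Let $\langle\cdot\rangle_m$ be the diagonal product state with $\langle S_z^y\rangle_m=\epsilon_ym$, and put $p=\frac12+m$, $q=\frac12-m$.

The rate is expressed through an auxiliary generator on the infinite ladder,

$$\mathcal L^0_m=i[H_0,\cdot\,]+\gamma\sum_y\Big\{(\tfrac12+\epsilon_ym)\mathcal D[\sigma_y^+]+(\tfrac12-\epsilon_ym)\mathcal D[\sigma_y^-]\Big\}, \tag{4}$$

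where $\mathcal D[L]A=L^\dagger AL-\frac12\{L^\dagger L,A\}$. With $A[u]=e^{u\mathcal L^0_m}A$, set

$$R(m)=\mathrm{Re}\int_0^\infty c_m(u)\,du,\qquad c_m(u)=q^{-2}\sum_i\langle b^\dagger[u]\,b_i\rangle_m . \tag{5}$$

The dissipator in (4) is not part of the model. It will be derived from (2).

Fix $|m_0|<\frac12$, and let $m(\tau)$ solve (1) with $m(0)=m_0$. Let $\mathcal H_N$ be the eigenspace with $S_z^{\rm total}=0$ and $\hat x=X_N$, where $X_N/N\to m_0$. We say that a statement holds *in the kinetic regime* if it holds for all sufficiently small $\kappa$, all $W\ge W_0(\kappa)$, all $\ell\ge\ell_0(\kappa,W)$, almost every bond configuration, and all sufficiently large $N$. No coupling is scaled with $N$.

**Theorem 1 (rate equation).** *Let $\varepsilon>0$ and $\tau_*<\infty$. In the kinetic regime there is a subspace of $\mathcal H_N$, of relative dimension at least $1-1/N$, all of whose unit vectors satisfy*

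$$\sup_{0\le\tau\le\tau_*}\Big\|\Big(\frac{\hat x}{N}-m(\tau)\Big)e^{-iH\tau/\kappa^2}\psi\Big\|\le\varepsilon .$$

By Markov's inequality, the same bound with $2\varepsilon$ holds for all but a vanishing fraction of any orthonormal basis of $\mathcal H_N$. This includes the basis of spin configurations.

**Theorem 2 (fluctuations).** *Let $\varepsilon>0$, and let $\tau_1,\dots,\tau_k\ge0$ be in any order. Draw $\psi$ uniformly from the unit sphere of $\mathcal H_N$. Put $\hat\xi(\tau)=N^{-1/2}\big(\hat x(t)-\langle\psi|\hat x(t)|\psi\rangle\big)$ with $t=\tau/\kappa^2$. In the kinetic regime, with probability at least $1-e^{-cN}$,*

$$\big|\langle\psi|\hat\xi(\tau_1)\cdots\hat\xi(\tau_k)|\psi\rangle-\mathbb E\,\xi(\tau_1)\cdots\xi(\tau_k)\big|\le\varepsilon .$$

*Here $\xi(0)=0$ and, with a standard Brownian motion $\beta$,*

$$d\xi=f'(m(\tau))\,\xi\,d\tau+\sqrt{\big(\tfrac12+2m(\tau)^2\big)R(m(\tau))}\;d\beta . \tag{6}$$

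In Ref. [12] the ladder was described by a spin-flip model with constant $R$. In Ref. [11] that model was found to fail far from equilibrium, and a replacement was extracted from the simulated dynamics. For (2) the nonlinearity can be proved.

**Proposition 3.** *$R$ is smooth and even on $(-\frac12,\frac12)$, and*

$$\frac{\gamma}{\gamma^2+2J^2(1+2\Delta^2)}\le R(m)\le\frac1\gamma .$$

*For large $\gamma$,*

$$R(m)=\frac1\gamma-\frac{J^2}{\gamma^3}\Big[\frac{1+\Delta^2}{2}+(6+14\Delta^2)m^2\Big]+O(\gamma^{-4}). \tag{7}$$

*If $|m|\neq|m'|$, then $R(m)\ne R(m')$ for all $\gamma$ outside a discrete subset of $(0,\infty)$.*

In particular $m=0$ is the only fixed point of (1), and it attracts exponentially.

## III. Analytical scheme and initial states

We take the limits $N\to\infty$, $\ell\to\infty$, $W\to\infty$ and $\kappa\to0$ in turn. A field gradient is known to act as an energy reservoir [13], and to become translation invariant in a rotating frame [14]. Here it also gives each long bond an independent frequency. Averaging over these frequencies produces a short memory without any assumption on the interacting dynamics. The resulting picture of a self-consistent bath is that of dynamical mean-field theory [15].

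### A. From pure states to product states

From now on $A(t)=U^\dagger AU$ with $U=e^{iH_Ft}e^{-iHt}$. This does not change $\hat x(t)$. The field disappears, and each term $\sigma^+_{\alpha,i}\sigma^-_{\alpha,k}$ acquires the phase $e^{iW(i-k)t/\ell}$. At fixed $\ell$ the interaction is bounded and of finite range, and its law is translation invariant.

We use the Lieb–Robinson bound in the following form [16]. It holds for bounded finite-range Hamiltonian or Lindblad generators, which may depend on time. If $A$ acts on $r$ consecutive rungs, restricting its evolution over a time $u$ to $s$ further rungs on each side causes an error of at most $Cr\,e^{Cu-cs}\|A\|$.

On the infinite ladder, write $\langle\cdot\rangle=\langle\cdot\rangle_{m_0}$ and let $\mathbb E$ be the average over bonds. Define

$$\omega_t(A)=\mathbb E\langle A(t)\rangle,\qquad S(A,t;B,t')=\mathbb E\langle A(t)\widetilde B(t')\rangle,\qquad \widetilde B(t)=\sum_z\big(B_z(t)-\langle B_z(t)\rangle\big),$$

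where $z$ runs over all rungs. We abbreviate $S_t(A,B)=S(A,t;B,t)$.

By the ergodic theorem, these are the almost sure means and covariances per rung of extensive observables. In particular $\langle\hat x(t)\rangle/N\to\omega_t(x)$, and the covariance of $\hat x(t)$ and $\hat x(t')$, divided by $N$, tends to

$$\Gamma(t,t')=2S(x,t;x,t').$$

For Hermitian $A,B$, the form $S$ obeys the Cauchy–Schwarz inequality, and $S(A,t;B,t')=\overline{S(B,t';A,t)}$. Both properties survive all later limits.

**Lemma 4.** *Fix $\kappa,W,\ell$, and let $\zeta(t)=N^{-1/2}(\hat x(t)-\langle\hat x(t)\rangle_{X_N/N})$. Almost surely, the normalized trace of $Z=\zeta(t_1)\cdots\zeta(t_k)$ over $\mathcal H_N$ converges to the Wick sum with two-point function*

$$\Gamma(t,t')-\Gamma(t,0)\Gamma(0,t')/\Gamma(0,0). \tag{8}$$

*Proof.* This is the ensemble correction of Ref. [17]. Let $\delta M$ be the pair of leg magnetizations, centered in the product state with $m=X_N/N$. The normalized trace equals

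$$\int\langle e^{i\theta\cdot\delta M}Z\rangle_m\,d^2\theta\Big/\int\langle e^{i\theta\cdot\delta M}\rangle_m\,d^2\theta ,$$

with $\theta\in[-\pi,\pi]^2$. The denominator is of order $1/N$.

Replace each $x_i(t)$ by its approximation on $(\ln N)^2$ rungs. The error is smaller than any power of $1/N$. Each rung not touched by a given term of $Z$ contributes a factor of modulus at most $e^{-c|\theta|^2}$. Hence only $|\theta|\le N^{-1/2}\ln N$ matters.

For such $\theta$, the normalized functional $\langle e^{i\theta\cdot\delta M}\,\cdot\,\rangle_m/\langle e^{i\theta\cdot\delta M}\rangle_m$ is a product over rungs, and each factor is within $O(|\theta|)$ of a state. Its ordered cumulants vanish unless the supports of their arguments are connected. Therefore, up to errors $N^{-1/2}(\ln N)^C$:

- the cumulants of $\zeta$ of order three and higher vanish;
- the second cumulant is the one at $\theta=0$;
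- the first cumulant is $i\theta\cdot\langle\delta M\,\zeta\rangle_m$.

The remaining integral over $\sqrt N\theta$ is asymptotically Gaussian. It gives Wick's rule with the covariance conditioned on $\delta M=0$.

Finally, the law of the model is invariant under the combination of spin flip, leg exchange and spatial reflection. This operation preserves $\hat x$ and reverses $S_z^{\rm total}$. So only the conditioning on $\hat x(0)$ contributes, which gives (8). ∎

The two theorems now reduce to the following claims, with errors that vanish in the kinetic regime.

**(A)** $\omega_t(x)$ approaches $m(\kappa^2t)$ for $t\le t_*=\tau_*/\kappa^2$.

**(B)** $\Gamma(\tau/\kappa^2,\tau'/\kappa^2)$ approaches the covariance of (6), started from an independent $\xi(0)$ of variance $\frac14-m_0^2$.

For Theorem 1, take a finite grid of times $t_a$, and let $G$ be the compression of $N^{-2}\sum_a\zeta(t_a)^4$ to $\mathcal H_N$. Its normalized trace is $O(N^{-2})$ by Lemma 4. Hence the spectral subspace $G\le(\varepsilon/3)^4$ has relative codimension $O(N^{-2})$. On this subspace $N^{-1/2}\|\zeta(t_a)\psi\|\le\varepsilon/3$. Claim (A) and the bound $\|d\hat x(t)/dt\|\le\kappa N/2$ give the theorem for a sufficiently fine grid.

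For Theorem 2, the variance of $\langle\psi|Z|\psi\rangle$ over random $\psi$ is at most $\|Z\|^2/\dim\mathcal H_N$, which is exponentially small. This is the usual typicality estimate [2,3]. The case $k=1$ shows that the two centerings agree asymptotically. Given (B), the subtraction in (8) sets $\xi(0)=0$.

### B. The limit of long bonds

Define a random *tree of ladders* recursively. Start with an infinite root ladder with Hamiltonian $H_0+\kappa V$. Give each site $y=(\alpha,i)$ a Poisson number of bonds, with mean $d$. Each bond ends at the site $y'=(\alpha,0)$ of an independent copy of the whole tree. Its Hamiltonian is $\lambda v$, where

$$v=e^{i\nu t}L+e^{-i\nu t}L^\dagger,\qquad L=\sigma_y^+\sigma^-_{y'} .$$

The frequencies $\nu$ are independent, with density $\varphi(\nu/W)/W$. We define $\omega_t$ and $S$ on the tree as before, with $z$ running over the rungs of all ladders.

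**Lemma 5.** *As $\ell\to\infty$, $\omega_t$ and $S$ converge to their values on the tree, uniformly for bounded times.*

*Proof.* Regard rungs as vertices, and leg couplings and long bonds as edges. Every graph ball of fixed radius, with its frequencies $W(i-k)/\ell$, converges in law to the ball in the tree. Indeed, the bond numbers become Poissonian, the probability of a cycle in the ball is $O(1/\ell)$, and the leg frequency $W/\ell$ tends to zero. It remains to bound the tails uniformly in $\ell$.

By Theorem 3 of Ref. [18], for two-body interactions the commutator of operators at two vertices is bounded by a sum over the self-avoiding paths joining them. A path of $M$ edges has weight $(2t)^M\prod_e\|h_e\|/M!$, and on-site terms do not enter. By Duhamel's formula, restricting the evolution of a fixed local operator at $z$ to a ball of radius $r$ therefore costs at most

$$e_z(r)=C\sum_{M\ge r}n_M(z)\,(Ct)^M/M!,$$

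where $n_M(z)$ counts the self-avoiding paths of length $M$ from its support.

We have $\mathbb E\,n_Mn_{M'}\le C^{M+M'}$ uniformly in $\ell$. The reason is that each step of the second path either follows one of at most two edges of the first, or uses a new edge, and the probabilities of the new edges at a vertex sum to $O(d)$.

The covariance of operators at graph distance $D$ is at most $C(e_0(r)+e_z(r))$ with $r=D/2-O(1)$. Using translation invariance for the second term, its expected sum over all $z$ at distance $D$ is at most $\sum_{M\ge r}C^{D+M}t^M/M!$. This is summable in $D$. ∎

### C. A bound that is uniform in the bandwidth

The frequency average produces the kernel

$$K(u)=d\lambda^2\,\mathbb E\,e^{i\nu u}.$$

It is real and even, and (3) gives

$$\int K=\gamma,\qquad\int|K|\le C,\qquad\int|uK(u)|\,du\le \frac CW,\qquad d\lambda^3\le CW^{-1/2}. \tag{9}$$

Call an operator *neutral* if it commutes with the total $S_z$. A *word* is a product of Heisenberg operators $A_a(t_a)$, which may also contain a factor $\widetilde B(t')$. All times lie in $[0,t_*]$.

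**Lemma 6.** *Let $F$ be a product of expectation values of words on the tree. Suppose that it contains in total $k$ operators $A_a$, all acting on the same $r$ consecutive rungs of the root ladder, and one factor $\widetilde B$, with $B$ neutral and acting on $r'$ consecutive rungs. Then*

$$|\mathbb EF|\le C\,rr'\,\|B\|\prod_a\|A_a\|,$$

*where $C$ may depend on $k$ and $t_*$ but not on $W$. The same holds for two independent trees joined by a given bond attached to those $r$ rungs. In that case the $A_a$ may also act on the far end of the bond.*

*Proof.* Write $F=\sum_zF_z$. Call the support of the $A_a$, together with the joining bond if present, the block. There are $O(r+r')$ terms in which $B_z$ meets the block, and each is trivially bounded.

For any other $z$, a unique path of $M\ge1$ edges joins the block to the support of $B_z$. Removing these edges leaves $M+1$ pieces. Expand every Heisenberg operator in $F_z$ in the Hamiltonian $h$ of these edges:

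$$Y(t)=\sum_{n\ge0}i^n\int_{t>s_1>\dots>s_n>0}[h^0(s_n),\dots[h^0(s_1),Y^0(t)]\dots]\,d^ns .$$

The superscript denotes the full evolution of the separate pieces. We use three properties of this expansion.

(i) A nested commutator vanishes unless the edges make their first appearances in the order in which they are met starting from $Y$. Moreover, the initial state is a product and $B_z$ is centered. A term therefore cancels unless the pieces reached from $B_z$ overlap those reached from some $A_a$. In a surviving term every edge appears, and either the first or the last $\lceil M/2\rceil$ edges carry a monotone sequence of insertion times.

(ii) Rotating all spins beyond a long bond about the $z$ axis changes only the phase of that bond's operator $L$. So this bond contributes equally many factors $L$ and $L^\dagger$.

(iii) The frequency of a long bond on the path enters only through the explicit phases. If the bond appears exactly twice, at times $s,s'$, its frequency average gives the factor $K(s-s')/d$.

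By the Mecke formula for Poisson processes [19], each long bond on the path may be treated as present, with an independent frequency, at the cost of a factor $d$. Average over these frequencies first, and then bound all operators by their norms.

For each edge, mark one insertion time, and sum and integrate over its remaining insertions. The resulting density in the marked time is at most $C$ for a leg edge. For a long bond, (ii), (iii) and (9) bound it by $C(d^{-1}\int|K|+\lambda^4)\le C/d$. This cancels the Mecke factor.

The ordering in (i) gives a further factor $1/\lceil M/2\rceil!$. There are at most $rr'C^M$ choices for the shape of the path and the position of $B_z$. Since $\sum_MC^M/\lceil M/2\rceil!<\infty$, the lemma follows. ∎

At fixed $W$, the same expansion converges absolutely even without the frequency average. This justifies the exchanges of sums, derivatives and averages above and below.

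## IV. Discussion of the mean dynamics

### A. Closed equations of motion

Call a Hermitian neutral operator *symmetric* if it is invariant under spin flip combined with leg exchange. Both $x$ and $j$ are symmetric, and the law of the tree has this invariance. Put

$$\mu(t)=\omega_t(x),\qquad\mathcal M=\partial_m\mathcal L^0_m,\qquad\mathcal L_t=\mathcal L^0_{\mu(t)}+i\kappa[V,\cdot\,],\qquad\mathcal L_t'A=\mathcal L_tA+\omega_t(\mathcal MA)\,x .$$

These generators preserve the class of symmetric operators.

**Lemma 7.** *Every sequence $W\to\infty$ has a subsequence along which $\omega_t$ and $S$ converge uniformly on $[0,t_*]$. The limits satisfy*

$$\partial_t\omega_t(A)=\omega_t(\mathcal L_tA) \tag{10}$$

*for all local $A$. For symmetric local $A,B$ they satisfy*

$$\partial_tS(A,t;B,t')=S(\mathcal L'_tA,t;B,t')\qquad(t>t'), \tag{11}$$

$$\partial_tS_t(A,B)=S_t(\mathcal L_t'A,B)+S_t(A,\mathcal L_t'B)+Q_t(A,B). \tag{12}$$

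*Here $Q_t(A,B)=q_t(A,B)+\overline{q_t(B,A)}$, with*

$$q_t(A,B)=-\frac\gamma2\sum_{y,L}\sum_i(\omega_t\otimes\omega_t)\big([L,A\otimes1]\,[L^\dagger,B_i\otimes1+1\otimes B_i]\big). \tag{13}$$

*For a site $y$ on leg $\alpha$, the operator $L$ runs over $\sigma_y^+\otimes\sigma^-_{\alpha,0}$ and its adjoint.*

*Proof.* Differentiate the averaged expectation of a word with respect to the time of one local factor $A(t)$. The root ladder replaces $A$ by $i[H_0+\kappa V,A]$. By the Mecke formula, the long bonds at a site $y$ in the support of $A$ contribute $d\lambda\,\Phi(\lambda)$, where

$$\Phi(\lambda')=\mathbb E\langle\cdots i[v(t),A(t)]\cdots\rangle .$$

This expectation refers to two independent trees joined at $y$ by one bond of strength $\lambda'$.

Rotation of the second tree shows that $\Phi(0)=0$. Derivatives in $\lambda'$ are computed from

$$\partial_{\lambda'}Y(t)=i\int_0^t[v(s),Y(t)]\,ds .$$

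Lemma 6 then gives $\Phi''=O(1)$, so that

$$d\lambda\,\Phi(\lambda)=d\lambda^2\,\Phi'(0)+O(W^{-1/2}).$$

In $\Phi'(0)$ only terms with one $L$ and one $L^\dagger$ survive, and the two trees are independent. Hence $d\lambda^2\Phi'(0)$ is a finite sum of integrals of $K(t-s)$ against products of two averaged single-tree words. By (9) and Lemma 6 it is $O(1)$.

It follows that averaged words are Lipschitz in the times of their local factors, uniformly in $W$. Together with the conjugation symmetry of $S$, this gives the convergent subsequences. It also allows us to replace $s$ by $t$ in the words multiplying $K(t-s)$, with error $O(1/W)$.

We now specialize to the words $A(t)$ and $A(t)\widetilde B(t')$. When $\partial_{\lambda'}$ acts on $i[v(t),A(t)]$, we use $\int_0^tK\to\gamma/2$. In the limit, $A$ is replaced by

$$-\frac\gamma2\big([L^\dagger,[L,A]]+[L,[L^\dagger,A]]\big)=\gamma\,\mathcal D[\sigma_y^+]A\otimes\sigma^+_{y'}\sigma^-_{y'}+\gamma\,\mathcal D[\sigma_y^-]A\otimes\sigma^-_{y'}\sigma^+_{y'} .$$

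By symmetry, the spin $y'$ is up with probability $\frac12+\epsilon_y\mu(t)$. This gives (10).

In the second word, $\widetilde B$ is a sum over both trees. Its part on the first tree gives $S(\mathcal L_tA,t;B,t')$, together with the ladder term. Its part on the second tree involves the covariance of $\sigma^+_{y'}\sigma^-_{y'}$ with $B$, which equals $\epsilon_yS(x,t;B,t')$ for symmetric $B$. This gives the extra term in $\mathcal L_t'$.

When $\partial_{\lambda'}$ acts on $\widetilde B(t')$, the centering does not contribute, again by rotation symmetry. We obtain

$$-\sum_{y,L}\int_0^{t'}K(t-s)\,\mathbb E\big\langle[L(t),A(t)]\,[L^\dagger(s),\widetilde B(t')]\big\rangle\,ds .$$

This tends to zero for $t>t'$, which gives (11). For $t=t'$ it tends to $q_t(A,B)$. Adding the derivative in $t'$, obtained by conjugation symmetry, gives (12). All convergences are bounded, so the limits may be taken in the time-integrated equations. ∎

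We record three consequences.

First, $i[H_0,x]$ is a difference of translates, which both $\omega_t$ and $S$ annihilate. Therefore $\dot\mu=\kappa\,\omega_t(j)$, and $\mathcal L_t'x$ may be replaced by $\kappa j$ inside $S$.

Second, $Q_t(A,x)=0$. Indeed $q_t(A,x)=0$ because $L$ conserves the summed leg magnetizations. Also $q_t(x,A)=0$, because its two terms cancel on exchanging the two copies.

Third, at $\kappa=0$ every state $\langle\cdot\rangle_m$ is exactly stationary on the tree. Its covariance form $S^m$ is therefore a stationary solution of (12) at $\kappa=0$. We denote the corresponding form $Q$ by $Q^m$.

It remains to prove (A) and (B) for any subsequential limit, with errors that do not depend on the subsequence.

### B. Fast relaxation within the legs

Uniformly for $m$ in a compact subset of $(-\frac12,\frac12)$, an operator $A$ on $r$ consecutive rungs satisfies

$$\|A[u]-\langle A\rangle_m\|\le Cr\,e^{-cu}\|A\|. \tag{14}$$

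To prove this we use Theorem 1.1 of Ref. [20]. It concerns a finite-dimensional quantum Markov semigroup that is self-adjoint for the inner product $\langle A^\dagger B\rangle$ of a faithful invariant state. Such a semigroup contracts the relative entropy exponentially, also in the presence of any ancilla, at a rate at least its gap divided by an index. The rate therefore persists under tensor products.

The single-site dissipator in (4) has the orthogonal eigenoperators $1$, $\sigma_y^\pm$ and $S_z^y-\epsilon_ym$, with eigenvalues $0$, $-\gamma/2$ and $-\gamma$. The theorem thus applies, uniformly in our range of $m$. The Hamiltonian $H_0$ commutes with the product state and does not change the relative entropy to it. Now restrict the evolution to $r+Cu$ rungs by the Lieb–Robinson bound. The initial relative entropy is at most $C(r+u)$, and Pinsker's inequality gives (14).

We combine (14) with locality, as in the stability theory of Ref. [21]. Let $\delta_r(A)$ be the norm distance of $A$ from the operators on the rungs $|i|<r$, and put $\|A\|_*=\sum_{r\ge0}\delta_r(A)$.

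Suppose a linear map annihilates constants and is bounded by $Cr\|A\|$ on operators acting on $r$ consecutive rungs. Telescoping over $r=2^k$ shows that it is bounded by $C\|A\|_*$. This applies to $[V,\cdot\,]$, to $\mathcal M$, and to each argument of $Q_t$ and $S^m$, with constants independent of $\kappa$. By Lemma 6 it applies also to $S$, with a constant depending on $\kappa$. The latter bound serves only to extend (10)–(12) to the quasilocal operators below, by finite-volume approximation.

Set $T=(\ln\kappa)^2$, and write $\tilde O(\kappa^a)$ for a bound $\kappa^aT^C$. Call a $\kappa$-dependent operator *tame* if, for some $C$,

$$\|A\|\le T^C,\qquad\delta_r(A)\le T^Ce^{-r/T^C}.$$

Tameness is preserved by $[V,\cdot\,]$, by $\mathcal M$, and by evolution over times $O(T)$.

Fix $|m_0|<m_1<\frac12$. We work up to the first time at which $|\mu|=m_1$ or $S_t(x,x)=T$. The estimates will show that neither happens before $t_*$.

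For a final time $t$, let $A^s$ solve $\partial_sA^s=-\mathcal L_sA^s$ with $A^t=A$. Then $\omega_t(A)=\omega_s(A^s)$. Let $A$ be tame, let $t-s=O(T)$, and let $m$ be the value of $\mu$ at any time within $O(T)$ of $t$. Since $|\dot\mu|\le\kappa/2$, Duhamel's formula gives

$$A^s=A[t-s]+\kappa\cdot(\text{tame}). \tag{15}$$

By (14), $A[T]=\langle A\rangle_m+\kappa^k\cdot(\text{tame})$ for every fixed $k$. Hence the state is in local equilibrium:

$$\omega_t(A)=\langle A\rangle_m+\tilde O(\kappa)\qquad(t\ge T). \tag{16}$$

Applying (14) and (15) on six successive intervals gives

$$A^{t-6T}=\text{const}+\kappa^6\cdot(\text{tame}). \tag{17}$$

Further evolution spreads the remainder at most linearly in time, so $\|A^s\|_*=\tilde O(\kappa^4)$ for $s\le t-6T$. Consequently, for $t\le t_*$,

$$\sup_{s\le t}\|A^s\|_*+\int_0^t\|A^s\|_*\,ds=\tilde O(1). \tag{18}$$

The operators $b[u]$, $j[u]$ and their images under $\mathcal M$ change the leg magnetizations. Their means in $\langle\cdot\rangle_m$ therefore vanish. The $k$-th derivative of $b[u]$ in $m$ is a Duhamel integral with $k$ insertions of $\mathcal M$, and one of its time intervals has length at least $u/(k+1)$. By (14) and locality it decays exponentially in $\|\cdot\|_*$. Thus $R$ is well defined and smooth.

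### C. The rate equation

Let $t\ge2T$ and $m=\mu(t)$. Equation (10) gives

$$\frac{d}{ds}\,\omega_s(j[t-s])=\kappa\,\omega_s\big(i[V,j[t-s]]\big)+(\mu(s)-m)\,\omega_s(\mathcal Mj[t-s]).$$

For $t-T\le s\le t$, both factors of the last term are $\tilde O(\kappa)$. Integrating and using (14) and (16), we find

$$\omega_t(j)=\kappa\int_0^\infty\langle i[V,j[u]]\rangle_m\,du+\tilde O(\kappa^2).$$

The Ising part of $V$ commutes with the product state and does not contribute. For the exchange part we use $\langle b_iY\rangle_m=(p/q)^2\langle Yb_i\rangle_m$. It implies

$$\sum_i\langle b^\dagger[u]\,b_i\rangle_m=q^2c_m(u),\qquad\sum_i\langle b[u]\,b_i^\dagger\rangle_m=p^2\,\overline{c_m(u)} . \tag{19}$$

These identities and their conjugates give

$$\langle i[V,j[u]]\rangle_m=-\tfrac12(p^2-q^2)\,\mathrm{Re}\,c_m(u)=-m\,\mathrm{Re}\,c_m(u).$$

Therefore

$$\omega_t(j)=\kappa f(\mu(t))+\tilde O(\kappa^2),\qquad\dot\mu=\kappa^2f(\mu)+\tilde O(\kappa^3). \tag{20}$$

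During the initial interval $t\le2T$, $\mu$ changes by $\tilde O(\kappa)$. Gronwall's inequality now yields $\mu(t)=m(\kappa^2t)+\tilde O(\kappa)$. Since $R>0$, as shown next, $|\mu|$ does not reach $m_1$. This proves (A), subject to the bound on $S_t(x,x)$ obtained in Sec. V.

### D. Nonlinearity of the rate

We prove Proposition 3. On a ring of $n$ rungs use the inner product $(A,B)=\langle A^\dagger B\rangle_m$ and its norm $\|\cdot\|_2$. Write $\mathcal L^0_m=\mathcal A-\gamma\mathcal N$, where $\mathcal A=i[H_0,\cdot\,]$ is anti-Hermitian and $\mathcal N$ is Hermitian.

We restrict to operators that raise the magnetization of $L$ by one and lower that of $R$ by one. There $\mathcal N\ge1$. The unit vector $e=(q\sqrt n)^{-1}\sum_ib_i$ satisfies $\mathcal Ne=e$.

The ring correlation function is bounded by $e^{-\gamma u}$ and converges to $c_m(u)$. Hence $R\le1/\gamma$, and

$$R(m)=\lim_{n\to\infty}\mathrm{Re}\,(e,w),\qquad w=(\gamma\mathcal N-\mathcal A)^{-1}e .$$

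Evenness follows from (19), since a spin flip gives $c_{-m}=\overline{c_m}$.

On one leg,

$$\mathcal A\sigma_0^+=iJ\sum_{s=\pm1}(\Delta\,\sigma_0^+S_z^s-S_z^0\sigma_s^+).$$

Split each $S_z$ into its mean and its fluctuation. Modulo translations, the means contribute to $\mathcal Ab$ the operator

$$iJm\,(4\Delta\,\sigma^+_{L,0}-2\sigma^+_{L,1}-2\sigma^+_{L,-1})\,\sigma^-_{R,0},$$

which has $\mathcal N=1$. The fluctuations give eight orthogonal terms with $\mathcal N=2$. Four have coefficients of modulus $|J\Delta|$, four have modulus $|J|$, and each contains one fluctuation of variance $pq$. The two components of $\mathcal Ae$ thus have squared norms

$$a_1=8J^2(1+2\Delta^2)m^2,\qquad a_2=J^2(1+\Delta^2)(1-4m^2). \tag{21}$$

We have $\mathrm{Re}(e,w)=\gamma(w,\mathcal Nw)\ge\gamma\|w\|_2^2$, and

$$1=((\gamma+\mathcal A)e,w)\le(\gamma^2+a_1+a_2)^{1/2}\|w\|_2 .$$

Since $a_1+a_2\le2J^2(1+2\Delta^2)$, the lower bound follows.

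Iterating the resolvent identity gives

$$(e,w)=\gamma^{-1}+\gamma^{-2}(e,\mathcal Ae)-\gamma^{-3}(a_1+a_2/2)+O(\gamma^{-4}).$$

The remainder is uniform in $n$, because $\mathcal A\mathcal N^{-1}\mathcal Ae$ is a normalized sum of translates of a local operator with zero mean. The second term is imaginary, so (7) follows.

Finally, $\mathrm{Re}(e,w)=\frac12\sum_\pm(e,(\gamma\mathcal N\pm\mathcal A)^{-1}e)$. This expression is analytic for $\mathrm{Re}\,\gamma>0$ and bounded by $1/\mathrm{Re}\,\gamma$. By Vitali's theorem $R(m)-R(m')$ is analytic in $\gamma$. For $|m|\ne|m'|$ it is not identically zero, by (7), so its zeros are isolated. ∎

Equation (21) does not involve $\gamma$ and applies also to the unmodified legs. For them $-c_m''(0)=a_1+a_2$. At $\Delta=0.6$ this grows from $1.36J^2$ at equilibrium to $3.44J^2$ at full polarization. The rung correlation function of the original ladder thus depends on $X/N$ even as $N\to\infty$, whereas the spin-flip model of Ref. [12] assumes equal correlation times for all $X$.

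## V. Stochastic dynamics of the fluctuations

We now prove (B). Let $\upsilon(t)=S_t(x,x)$, and recall that we work with $\upsilon\le T$. For tame symmetric $A$, put $Y(s)=S_s(A^s,A^s)$. By (12) and the Cauchy–Schwarz inequality,

$$\dot Y=2\omega_s(\mathcal MA^s)\,\mathrm{Re}\,S_s(x,A^s)+Q_s(A^s,A^s)\le C\|A^s\|_*\sqrt{\upsilon Y}+C\|A^s\|_*^2 .$$

Since $Y(0)\le C\|A^0\|_*^2$, Eq. (18) gives $Y=\tilde O(1)$. Therefore

$$S(A,t;B,t')=\tilde O(1)\quad\text{for tame symmetric }A,B. \tag{22}$$

In particular $\dot\upsilon=2\kappa\,\mathrm{Re}\,S_t(j,x)=\tilde O(\kappa)$, so the interval $t\le8T$ is negligible. Let $t\ge8T$ and $m=\mu(t)$. Integrating (12) along $j^s$ and using (17), we obtain

$$S_t(j,x)=\int_{t-6T}^t\big[\omega_s(\mathcal Mj^s)\,\upsilon(s)+\kappa\,S_s(j^s,j)\big]\,ds+\tilde O(\kappa^6). \tag{23}$$

*The drift term.* By (15) and (16), $\omega_s(\mathcal Mj^s)=\tilde O(\kappa)$. We may therefore replace $\upsilon(s)$ by $\upsilon(t)$ with error $\tilde O(\kappa^2)$.

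To evaluate the coefficient, replace $\mu(s)$ by $\mu(s)+\eta$ in the generator on $[t-6T,t]$, keeping the state at time $t-6T$ fixed. Let $g(\eta)$ be the resulting expectation of $j$ at time $t$. Duhamel's formula gives

$$g'(0)=\int_{t-6T}^t\omega_s(\mathcal Mj^s)\,ds,\qquad g'''=\tilde O(1).$$

The derivation of the first equation in (20) used only the slow variation of the parameter during the preceding time $2T$. It therefore also gives $g(\eta)=\kappa f(m+\eta)+\tilde O(\kappa^2)$ for small $\eta$. A central difference with step $\kappa^{2/3}$ yields

$$\int_{t-6T}^t\omega_s(\mathcal Mj^s)\,ds=\kappa f'(m)+\tilde O(\kappa^{4/3}). \tag{24}$$

*The diffusion term.* By (15) and (22), we may replace $j^s$ by $j[t-s]$ in $S_s(j^s,j)$, with error $\tilde O(\kappa)$. For $s-T\le s'\le s$ consider

$$(S_{s'}-S^m)\big(j[t-s'],\,j[s-s']\big).$$

At $s'=s-T$ this is negligible, by (14) and (22).

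Acting on either argument, $\mathcal L'_{s'}-\mathcal L^0_m$ gives $\kappa$ times a tame operator. By (12) and the stationarity of $S^m$, the derivative in $s'$ is therefore $Q_{s'}-Q^m$, evaluated on the same arguments, plus $\tilde O(\kappa)$. Applying (16) to both factors in (13) shows that this difference is also $\tilde O(\kappa)$. Hence

$$S_s(j^s,j)=S^m(j[t-s],j)+\tilde O(\kappa).$$

By (19),

$$2\,\mathrm{Re}\int_0^\infty S^m(j[u],j)\,du=\tfrac12(p^2+q^2)R(m)=(\tfrac14+m^2)R(m).$$

Inserting both terms into (23) gives

$$\dot\upsilon=\kappa^2\big[2f'(\mu)\,\upsilon+(\tfrac14+\mu^2)R(\mu)\big]+\tilde O(\kappa^{7/3}). \tag{25}$$

Thus $\upsilon=O(1)$, and it does not reach $T$ before $t_*$. This completes the continuity argument begun in Sec. IV B.

*Unequal times.* For $t>t'$, Eqs. (11) and (22) give $\partial_t\Gamma(t,t')=2\kappa S(j,t;x,t')=\tilde O(\kappa)$. For $t\ge t'+8T$, integrating (11) along $j^s$ gives

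$$2S(j,t;x,t')=\int_{t-6T}^t\omega_s(\mathcal Mj^s)\,\Gamma(s,t')\,ds+\tilde O(\kappa^6).$$

By (24),

$$\partial_t\Gamma(t,t')=\kappa^2f'(\mu(t))\,\Gamma(t,t')+\tilde O(\kappa^{7/3}). \tag{26}$$

We have $\Gamma(t,t)=2\upsilon(t)$ and $\Gamma(0,0)=\frac14-m_0^2$. Apart from their error terms, (25) and (26) are thus the covariance equations of (6). Gronwall's inequality proves (B) with error $\tilde O(\kappa^{1/3})$. The limit is real, so the order of the times is immaterial. Theorems 1 and 2 follow. ∎

These limits identify an effective Markov chain. Consider the birth–death process with rates

$$R_{(X\to X\pm2)}=\frac{\kappa^2N}{4}\,R\Big(\frac XN\Big)\Big(\frac12\mp\frac XN\Big)^2 . \tag{27}$$

With $m=X/N$, its drift is $\kappa^2Nf(m)$ and its variance per unit time is $\kappa^2N(\frac12+2m^2)R(m)$. Its law of large numbers and central limit [22] are therefore (1) and (6). Equation (27) is the spin-flip model of Refs. [11,12], with its overall constant replaced by the function $R(X/N)/2$.

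Since $R$ is even, the constant-rate model is correct near equilibrium up to relative order $m^2$. Its error at fixed $X/N\neq0$ does not in general decrease with $N$. Equation (6) also shows that the variance of $\hat x$ is proportional to $N$ throughout the relaxation, and that it tends to $N/4$ at large $\tau$ for every $m_0$. These features agree qualitatively with those reported in Ref. [11].

## VI. Summary and outlook

For the closed spin system (2) we have derived an autonomous nonlinear rate equation and Gaussian Markov fluctuations. They hold for almost all pure initial states with any imbalance $|m_0|<\frac12$, on arbitrarily long kinetic time intervals. The drift and the diffusion coefficient are both determined by the single function (5). No restriction to a narrow energy window is needed.

The theorems do not cover the bare nearest-neighbor ladder. Each added coupling and the field gradient are small, and $\gamma$ may be arbitrarily small, but the summed squared coupling $d\lambda^2\propto\gamma W$ is large. We also have no useful numerical values for the thresholds on $\kappa$, $W$, $\ell$ and $N$. Removing the added terms, and controlling times beyond the kinetic scale, remain open problems.
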